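# Equidistribution and entropy of rational maps over an arbitrary non-archimedean field

Claude

*Autonomous unpublished manuscript*

**Abstract.** Favre and Rivera-Letelier proved that the solutions of $f^n=g$ equidistribute on the Berkovich line in characteristic zero, and asked for which pairs this fails in positive characteristic. We determine all such pairs. In every characteristic, we also prove that the equilibrium measure is Bernoulli, compute its entropy, and show that the repelling periodic points equidistribute towards it. This settles the three problems posed in the introduction of their paper.

## 1. Results

Let $K$ be an algebraically closed field, complete for a nontrivial non-archimedean absolute value. Let $\mathsf P$ be the Berkovich projective line and $\mathbb H=\mathsf P\setminus\mathbb P^1(K)$. Fix $f\in K(z)$ of degree $d\ge2$, with local degree $\deg_f$, Julia set $J$ and equilibrium measure $\rho$.

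### Previous work

Favre and Rivera-Letelier [FR1, Théorèmes A, B, D] proved the following.

- **(A)** $d^{-n}(f^n)^*\delta_y\to\rho$ for every non-exceptional $y$, in particular for $y\in\mathbb H\cup J$. The measure $\rho$ is mixing, has support $J$, and has no atom in $\mathbb P^1(K)$.
- **(B)** If $\operatorname{char}K=0$ and $g\in K(z)$ is nonconstant, then
$$d^{-n}[f^n=g]\longrightarrow\rho, \tag{E}$$
where $[f^n=g]$ counts the solutions in $\mathbb P^1(K)$ with multiplicity.
- **(D)** $h_\rho(f)\ge\log d-\int\log\deg_f\,d\rho$.

Their introduction poses three problems.

1. *Describe the pairs $(f,g)$ for which (E) fails in characteristic $p$.* Their example is $(z+z^p,z)$. Okuyama [Ok] proved (E) when $f$ does not have potential good reduction.
2. *Is (D) always an equality?* This is known when $\rho(\mathbb H)=0$ [FR1], and for tame maps by the classification in [FR2]. Some wild examples are computed in [B+].
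3. *Do the repelling periodic points equidistribute?* The precise form is [FR2, Conjecture 1]. It is known for affine Bernoulli maps, for maps with positive Lyapunov exponent, and for polynomials [FR2, Bo].

### New results

In characteristic $p$, for a power $q>1$ of $p$ and a divisor $k$ of $q-1$, put
$$P_{q,k}(z)=z\bigl(1+z^{(q-1)/k}\bigr)^k,\qquad\text{so that}\quad P_{q,k}(z^k)=(z+z^q)^k.$$
These are subadditive polynomials in the sense of [Bri].

**Theorem 1.** *Let $\operatorname{char}K=p>0$ and let $g$ be nonconstant. Then (E) fails if and only if, after conjugating $f$ and $g$ by the same Möbius map, there are $k\ge1$ and $\kappa\in\overline{\mathbb F}_p$, with $\kappa=0$ if $k>1$, such that*
$$f^n=P_{q,k}\circ(g-\kappa)\quad\text{for infinitely many pairs }(n,q). \tag{1}$$
*Moreover:*

*(a) The periodic points ($g=z$) equidistribute if and only if no iterate of $f$ is conjugate to any $P_{q,k}$.*

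*(b) (E) holds for every nonconstant $g$ if and only if no iterate of $f$ is conjugate to an iterate of any $P_{q,k}$.*

For example, (E) always holds if $d$ is not a power of $p$. The next two theorems hold in every characteristic.

**Theorem 2.** *(a) The system $(f,\rho)$ is a factor of the uniform one-sided Bernoulli shift on $d$ symbols. Its natural extension is therefore Bernoulli.*

*(b) Every invariant probability measure $\mu$ on $J$ satisfies*
$$h_\mu(f)+\int\log\deg_f\,d\mu\le\log d,$$
*with equality if and only if $\mu=\rho$. In particular, (D) is always an equality.*

A fixed point $x$ of $f^n$ is *repelling* if $x\in\mathbb H$ and $\deg_{f^n}(x)\ge2$, or if $x\in\mathbb P^1(K)$ and its multiplier has absolute value greater than $1$. Such points lie in $J$.

**Theorem 3.** *Summing over the repelling fixed points $x$ of $f^n$, we have*
$$d^{-n}\sum_x\deg_{f^n}(x)\,\delta_x\longrightarrow\rho .$$

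Theorem 1 is proved in §§3–5. Theorems 2 and 3 are proved independently of it in §§6–7.

Several methods are borrowed. Section 3 combines Steinmetz's Wronskian [St], Silverman's idea of pulling a target back by a fixed iterate [Si], and a rescaled ultrapower as in [FG]. Section 6 is inspired by Whyburn's lifting of dendrites and by geometric coding trees. Section 7 adapts Lyubich's count of inverse branches [Ly], and its selection rule is suggested by the measures of [Bo].

## 2. Conventions

We use these standard facts [BR].

- $\mathsf P$ is a compact tree, and its connected subsets are its convex subsets. An *open disc* is a component of $\mathsf P\setminus\{b\}$, with $b$ of type II or III. We write $o$ for the Gauss point.
- Each $x\in\mathbb H$ is an absolute value on $K(t)$. For $R\ne0$, the function $x\mapsto\log|R|_x$ is $(\deg R)$-Lipschitz for the hyperbolic distance $\operatorname{dist}$.
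- Given a nonconstant rational map, every segment splits into finitely many pieces on which the map is injective and multiplies distances by a positive integer, the *slope*. The slope equals the local degree inside the piece and is at most the local degree at its ends.

From [FR1, §2.4, Lemme 2.12, Théorème E] we also use the following. The set $J$ is metrizable, and it is a point if $f$ has potential good reduction. Otherwise $\rho$ has no atoms, and for some $m$,
$$\deg_{f^m}<d^m\quad\text{on }J. \tag{2}$$

## 3. Failure of equidistribution and a Wronskian

In §§3–5, $\operatorname{char}K=p$. Until the last part of §5 we assume that (E) fails. The first step is standard; compare [Ok, §5].

**Lemma 3.1.** *There are $c>0$, an infinite set $\mathcal N\subset\mathbb N$ and a closed disc $\mathcal D\subset K$ of positive radius such that, for $n\in\mathcal N$, the maps $f^n$ and $g$ have no pole in $\mathcal D$ and*
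$$\sup_{\mathcal D}|f^n-g|\le e^{-cd^n}. \tag{3}$$

*Proof.* Write $f^n=A_n/B_n$ by iterating a homogeneous lift, and write $g=A/B$ in lowest terms. Put
$$u_n=\log|A_nB-B_nA|-\log\max(|A_n|,|B_n|)-\log\max(|A|,|B|)\le0 .$$
On $K$, $e^{u_n}$ is the chordal distance between $f^n$ and $g$. The Laplacian of $u_n$ is $[f^n=g]-(f^n)^*\delta_o-g^*\delta_o$. Continuous functions whose Laplacian is supported on finitely many type II points are dense in $C(\mathsf P)$. So (E) would hold if $d^{-n}u_n\to0$ at every type II point.

Hence $u_n(x)\le-4cd^n$ for some type II point $x$, some $c>0$ and infinitely many $n$. The functions $d^{-n}\log\max(|A_n|,|B_n|)$ converge uniformly on $\mathsf P\setminus\{\infty\}$ to the continuous Green function $G$. Inside the disc defining $x$, choose a closed disc $\mathcal D$ without poles of $g$ on which $G>G(x)-c$. The maximum principle for $A_nB-B_nA$ gives $u_n\le-2cd^n$ on $\mathcal D$ for large such $n$. Since $g$ is bounded on $\mathcal D$, (3) follows. ∎

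Let $x_0\in\mathbb H$ be the point defined by $\mathcal D$.

### Hasse derivatives

Define $D_i$ on $K(t)$ by $R(t+h)=\sum_i(D_iR)h^i$. This is an *iterative derivation*: $\sum h^iD_i$ is a ring homomorphism, $D_0=\mathrm{id}$, and $D_iD_j=\binom{i+j}{i}D_{i+j}$. The *constants* are the elements killed by all $D_i$ with $i>0$. For any field with an iterative derivation, the following facts are classical (see [Sc] for the last).

- The derivation extends uniquely to separable algebraic extensions.
- An element algebraic over the constants is constant.
- If the vectors $(D_i\xi_j)_{i\ge0}$, $1\le j\le r$, are linearly dependent, then $\xi_1,\dots,\xi_r$ are linearly dependent over the constants.

If $x$ is the point of a disc of radius $r$, then $|D_iR|_x\le r^{-i}|R|_x$. This is clear for polynomials, and follows for quotients by inverting Taylor series. Thus $D_i$ extends to a bounded operator on the completion. It remains bounded on finite separable extensions of the completion, by the Leibniz rule in a basis.

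It follows that **$f$ is separable**. Otherwise $D_if^n=0$ for $0<i<p^n$, so (3) would give $D_ig=0$ for all $i>0$.

### A limit field

Fix a nonprincipal ultrafilter $\omega$ on $\mathcal N$. For a sequence $(R_n)$ in $K(t)$ and $x\in\mathbb H$, put
$$\ell_x(R_n)=\lim_\omega d^{-n}\log|R_n|_x.$$
If $\deg R_n\le\delta d^n+O(1)$, then
$$\ell_x(R_n)\le\ell_{x'}(R_n)+\delta\operatorname{dist}(x,x'). \tag{4}$$

Let $\psi(x)=\ell_x(f^n-g)$, so that $\psi(x_0)<0$. If $\psi(x)<0$, then $f^n(x)=g(x)$ for $\omega$-almost all $n$, because $\inf_{a\in K}|g-a|_x>0$. Choose $m$ with $d^m>\deg g$, and a point of $\mathbb H$ with $d^m$ distinct preimages under the separable map $f^m$. The map $g$ cannot be constant on these preimages, so $\psi\ge0$ at one of them.

By (4), $\psi$ is therefore finite and Lipschitz. So there is $x_1$, of type II or III, with
$$\psi<0\text{ on }[x_0,x_1),\qquad\psi(x_1)=0.$$
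Define
$$\Omega=\{(R_n):\ell_{x_1}(R_n)\le0\}\big/\{(R_n):\ell_{x_1}(R_n)<0\}.$$
This is a field containing $K(t)$. The $D_i$ are bounded, so they induce an iterative derivation on $\Omega$. Let $\mathcal C$ be the field of constants of its separable closure.

**Lemma 3.2.** *For each $m\ge0$, the sequence $(f^{n-m})$ defines an element $\beta_m\in\Omega$, and $f(\beta_{m+1})=\beta_m$. The element $\beta_0$ is transcendental over $K(t)$ and over $\mathcal C$.*

*Proof.* Let $Q\in K(t)[Y]$ with $Q(g)\ne0$. For $x\in[x_0,x_1)$ we have $\lim_\omega|Q(f^n)|_x=|Q(g)|_x$, so $\ell_x(Q(f^n))=0$. By (4), this holds at $x_1$ too. At $x_1$ it also holds for $Q=Y-g$, and hence, by multiplicativity, for all $Q\ne0$. So $\beta_0$ is defined and is transcendental over $K(t)$.

Choose $i>0$ with $D_ig\ne0$. Since $\deg D_if^n\le(i+1)d^n$, the same argument gives $\ell_{x_1}(D_if^n)=0$. Thus $\beta_0$ is not a constant.

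Finally, $f^{n-m}$ is a root of $A_m(Y)-f^nB_m(Y)$. The coefficients of this polynomial have $\ell_{x_1}\le0$, and the leading one has $\ell_{x_1}=0$. Hence $\ell_{x_1}(f^{n-m})\le0$. ∎

Let $U$ be the algebraic closure of $K(t)$ in $\overline\Omega$. Algebraically independent extensions of an algebraically closed field are linearly disjoint [La, VIII, §4]. Since $t$ is transcendental over $\mathcal C$, the fields $U$ and $\overline{\mathcal C}$ are linearly disjoint over $K$.

**Proposition 3.3.** *Every $\beta_m$ lies in the compositum $U\mathcal C$.*

*Proof.* Put $L=\operatorname{dist}(x_0,x_1)$. It suffices to treat $m$ with $d^m>6L/c$.

Let $M$ be the splitting field over $K(t)$ of $A_m(Y)-gB_m(Y)$, whose $d^m$ roots $\alpha_j$ are distinct. Extend $|\cdot|_{x_0}$ to $M$. By (3),
$$\prod_j|f^{n-m}-\alpha_j|\le C\max(1,|f^{n-m}|)^{d^m}e^{-cd^n}.$$
So for one root $\alpha$ and $\omega$-almost all $n$,
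$$|f^{n-m}-\alpha|\le C'e^{-cd^n}. \tag{5}$$

Let $E_s\subset M$ be the $K$-span of the monomials of degree at most $s$ in the $\alpha_j$. It is Galois stable, and its dimension grows at most polynomially in $s$. Choose $s$ such that $a=\dim E_s$ and $b=\dim E_{s+1}$ satisfy $b\le2a$. Take bases $(u_j)$ of $E_s$ and $(v_j)$ of $E_{s+1}$. For a set $I$ of $a+b$ nonnegative integers, put
$$W_I(X,Y)=\det\bigl(D_i(u_1X),\dots,D_i(u_aX),D_i(v_1Y),\dots,D_i(v_bY)\bigr)_{i\in I}.$$
By the Leibniz rule, this is a form of degree $a+b$ in the symbols $D_lX,D_lY$, with coefficients in $M$. A Galois automorphism changes the two bases by matrices over $K$, so it multiplies all these coefficients by the same scalar. Hence $W_I$ is an $M^*$-multiple of a form $W_I^0$ with coefficients in $K[t]$.

Write $f^{n-m}=X_n/Y_n$, where $X_n,Y_n$ are polynomials of degree at most $d^{n-m}$ and $|Y_n|_{x_1}=1$. They define $X,Y\in\Omega$ with $Y\ne0$ and $X=\beta_mY$. By (4), $\ell_{x_0}(Y_n)\le Ld^{-m}$.

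Since $\alpha E_s\subset E_{s+1}$, column operations give
$$W_I(X_n,Y_n)=W_I(X_n-\alpha Y_n,Y_n).$$
By (5) and the boundedness of the $D_i$,
$$\ell_{x_0}\bigl(W_I^0(X_n,Y_n)\bigr)\le(a+b)Ld^{-m}-ac.$$
The polynomial $W_I^0(X_n,Y_n)$ has degree at most $(a+b)d^{n-m}+O(1)$. So (4) yields
$$\ell_{x_1}\bigl(W_I^0(X_n,Y_n)\bigr)\le2(a+b)Ld^{-m}-ac\le a(6Ld^{-m}-c)<0.$$

Embed $M$ in $U$. We have shown that $W_I(X,Y)=0$ for **every** $I$. Thus the $u_jX$ and $v_jY$ are linearly dependent over $\mathcal C$. This gives $u\beta_m=v$, where $u$ and $v$ are $\mathcal C$-combinations of the two bases, not both trivial. Linear disjointness forces $u\ne0$, so $\beta_m\in M\mathcal C$. ∎

## 4. The map comes from an algebraic group

Let $N$ be the field generated over $K$ by all iterated preimages of $\beta_0$, and let $\Gamma=\operatorname{Gal}(N/K(\beta_0))$. This group is transitive on each level $f^{-m}(\beta_0)$. Let $\Gamma_m$ be the stabilizer of $\beta_m$, and put $H=\bigcap_m\Gamma_m$.

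If $O$ is an open subgroup, compactness gives $OH\supset\Gamma_m$ for large $m$. Consequently:

$(*)$ For large $m$, the $O$-orbits of the $\beta_j$ contain all iterated preimages of $\beta_m$.

Choose a $K$-automorphism $\sigma$ of $\overline{K(\beta_0)}$ with $\sigma(\beta_j)=\beta_{j+1}$ for all $j$. Define $r:\Gamma_1\to\Gamma$ by $r(\tau)=\sigma^{-1}\tau\sigma$. Then $r^m:\Gamma_m\to\Gamma$ is a continuous surjection. Its kernel consists of the elements fixing all iterated preimages of $\beta_m$. Also $r^{-1}(H)=H$.

**Lemma 4.1.** *The group $\Gamma$ has an open abelian subgroup.*

*Proof.* Choose finitely generated extensions $U_0\subset U$ and $V_0\subset\mathcal C$ of $K$ with $t\in U_0$ and $\beta_0\in U_0V_0$. Put $V=\overline{V_0}$. The extension $U\overline{\mathcal C}/UV$ is regular [La, VIII, §4], so Proposition 3.3 gives $\beta_m\in UV$ for all $m$.

Consider
$$G_1=\operatorname{Aut}(\overline{UV}/U_0V),\qquad G_2=\operatorname{Aut}(\overline{UV}/UV_0).$$
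Both groups preserve $U$ and $V$, and their actions on $UV$ commute.

The image of $G_1$ in $\Gamma$ is $\operatorname{Gal}(N/N')$, where $N'=N\cap U_0V$. Since $\beta_0$ is transcendental over $V$, the fields $N$ and $V$ are linearly disjoint over $K$. Hence
$$[N':K(\beta_0)]=[N'V:V(\beta_0)].$$
This is finite, because $N'V$ is algebraic over $V(\beta_0)$ and lies in a finitely generated extension of $V$. So the image of $G_1$ is open. By symmetry, so is the image of $G_2$.

Let $O$ be the intersection of these two images. It preserves $N\cap UV$ and acts on it through an abelian group. By $(*)$, the open subgroup $r^m(O\cap\Gamma_m)$ is abelian for large $m$. ∎

**Proposition 4.2.** *There are a smooth projective curve $Z$, a separable map $\pi:Z\to\mathbb P^1$, and a separable self-map $\phi$ of $Z$ with $\pi\phi=f\pi$, of one of the following kinds.*

*(i) $Z$ is the completion of a group $\mathbb G$, equal to $\mathbb G_m$ or an elliptic curve, and $\phi\in\operatorname{End}(\mathbb G)$.*

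*(ii) $Z$ is the completion of $\mathbb G=\mathbb G_a$, and $\phi$ is an additive polynomial. After a change of coordinate on $\mathbb P^1$, $\pi(z)=z^k$ with $p\nmid k$, and $\phi$ commutes with multiplication by $k$-th roots of unity.*

*Proof.* Let $A$ be an open abelian subgroup of minimal index $e$. The open abelian subgroup $r^m(A\cap\Gamma_m)$ has index at most $[\Gamma_m:A\cap\Gamma_m]\le e$. Equality must hold, so $A\Gamma_m=\Gamma$ for all $m$, and hence $AH=\Gamma$.

Being abelian and transitive on each level, $A$ satisfies $A\cap H=1$. Thus $H$ is finite. Since $r$ maps $H$ onto $H$ and $\ker r\subset H$, the map $r$ is injective. Equivalently, $\sigma(N)=N$.

Let $A'$ be another open abelian subgroup of index $e$, and let $C$ be the centralizer of $A\cap A'$. By $(*)$, each element of $C\cap H$ lies in some $\ker r^m$, so $C\cap H=1$. Since $C\supset A$ and $AH=\Gamma$, we get $C=A$, and hence $A'=A$. This uniqueness shows that $A$ is normal and that $\sigma^mA\sigma^{-m}=A\cap\Gamma_m$.

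Let $Z$ be the curve with function field $N^A$. Let $\pi$ be the function $\beta_0$, and define $\phi$ by $\phi^*=\sigma^{-1}$. Then $\pi\phi=f\pi$, and each $\phi^m$ is an abelian Galois cover of degree $d^m$. The cover $\pi$ is Galois with group $H$. As $\sigma$ normalizes $H$, there is a permutation $h\mapsto h'$ of $H$ with $\phi h=h'\phi$.

By Riemann–Hurwitz, $Z$ has genus at most one. In genus one, take a fixed point of $\phi$ as origin to obtain (i).

In genus zero, the union of the deck groups of the $\phi^m$ is an infinite abelian torsion subgroup of $\mathrm{PGL}_2(K)$. In a suitable coordinate it consists of maps $z\mapsto\zeta z$, or of translations. Its fixed set $E$, equal to $\{0,\infty\}$ or $\{\infty\}$, is the critical set of every $\phi^m$. So $\phi^{-1}(E)\subset E$. Therefore $\phi$ is a multiple of $z^{\pm d}$, or an additive polynomial plus a constant. A scaling or translation makes $\phi$ an endomorphism.

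In the additive case, $H$ preserves the critical set of $\phi$, so it consists of affine maps. The relation $\phi h=h'\phi$ shows that $\phi$ preserves the subgroup of translations in $H$. Divide $\mathbb G_a$ by this subgroup; the quotient is again $\mathbb G_a$. Now $H$ is cyclic of order $k$ prime to $p$, and comparing derivatives gives $h'=h$. If $k>1$, then $\phi$ fixes the unique finite fixed point of $H$, which we take as origin. This gives (ii). ∎

## 5. Proof of Theorem 1

Work in the coordinate of Proposition 4.2, and apply Lemma 3.1 in that coordinate. We write $\mathbb G$ additively and freely pass to infinite subsets of $\mathcal N$. Near the origin, $|z|$ denotes the absolute value of a local parameter. Small closed discs $\mathcal B$ about the origin are subgroups. We write $\deg_s$ and $\deg_i$ for separable and inseparable degrees.

### Step 1. Lifting the target

Choose $z_*\in\mathbb G(K)$ with $\pi(z_*)\in\mathcal D$, such that $g\pi(z_*)$ is neither a branch value of $\pi$ nor in $\pi(Z\setminus\mathbb G)$. Over a small disc around $g\pi(z_*)$, the cover $\pi$ splits.

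For small $\mathcal B$ and large $n\in\mathcal N$, connectedness of Berkovich discs gives $\phi^n=\iota f^n\pi$ on $z_*+\mathcal B$, where $\iota$ is an inverse branch of $\pi$. We may take $\iota$ independent of $n$. Put
$$\gamma=\iota g\pi,\qquad\theta(z)=\gamma(z_*+z)-\gamma(z_*).$$
Then $\phi^n\to\gamma$ on $z_*+\mathcal B$, and
$$\sup_{\mathcal B}|\phi^n-\theta|=O(e^{-cd^n}). \tag{6}$$
So $\theta$ is a nonconstant analytic homomorphism. By Cauchy's estimates, each Taylor coefficient converges at the rate (6).

Let $\lambda=\phi'(0)$. Since $\lambda^n\to\theta'(0)$, we have $|\lambda|\le1$. If $|\lambda|<1$, then $\theta$ would vanish. Hence $|\lambda|=1$ and $\theta'(0)\ne0$. After shrinking $\mathcal B$, we have $\phi(\mathcal B)=\mathcal B$ and $\theta\phi=\phi\theta$.

*Case (i).* The graph of $\theta$ is an infinite subgroup of $\mathbb G^2$ contained in an algebraic curve. Its Zariski closure is killed by a nonzero homomorphism $\mathbb G^2\to\mathbb G$. Thus $a\theta=b$ for nonzero $a,b\in\operatorname{End}(\mathbb G)$. Composing with a dual isogeny if necessary, we may take $a\in\mathbb Z$. Then $b$ commutes with $\phi$. Put $\Lambda_0=\mathbb Z$.

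*Case (ii).* We have $\gamma^k=g(z^k)$, and $\gamma'=\theta'(0)$ is a nonzero constant. Differentiating shows that $\gamma^{k-1}$ is rational, so $\gamma$ is rational. Then $\theta$ is rational and additive, hence an additive polynomial. Put $a=1$, $b=\theta$ and $\Lambda_0=\mathbb F_p[\phi]$.

In both cases, the endomorphisms commuting with $\Lambda_0$ form a finite $\Lambda_0$-module. In case (ii) this is the finiteness theorem for endomorphisms of Drinfeld modules [Go, §4.7]. So $\Lambda=\Lambda_0[\phi,b]$ is a commutative domain whose fraction field $F$ is a global field. Products in $\Lambda$ are compositions. Put
$$\eta_n=a\phi^n-b,$$
which is nonzero for large $n$.

### Step 2. The degrees $\deg_s\eta_n$ are bounded

First, $\lambda\in\overline{\mathbb F}_p$. In case (i) this holds because $\phi$ is integral over $\mathbb Z$. In case (ii), $\theta'(0)$ is algebraic over $\mathbb F_p(\lambda)$. If $\lambda$ were transcendental, then for large $n$ the difference $\lambda^n-\theta'(0)$ would be a nonzero element of degree $O(n)$ in a fixed global function field. Its absolute value would be at least $e^{-O(n)}$, contradicting (6).

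Next, for a suitable local parameter there is $z_1\in\mathcal B$, with $0<|z_1|<1$, such that
$$|\eta(z_1)|=|z_1|^{\deg_i\eta}\quad\text{for all nonzero }\eta\in\Lambda_0[\phi]. \tag{7}$$

If $\mathbb G$ is elliptic and $\phi\notin\mathbb Z$, then by Deuring's theorem $\mathbb G$ and its endomorphisms are defined over $\overline{\mathbb F}_p$. Take a parameter over that field. All nonzero Taylor coefficients then have absolute value $1$, which gives (7).

Otherwise $\Lambda_0[\phi]=\Lambda_0$ is principal, and its elements with zero derivative form a nonzero ideal $(\varpi)$. Scale the parameter so that $|\varpi(z)|=|z|^{\deg_i\varpi}$ for small $z$. Elements outside $(\varpi)$ map $\mathcal B$ into itself and have a root of unity as derivative. By the Schwarz lemma they preserve $|z|$ when $|z|$ is less than the radius of $\mathcal B$. This proves (7).

For large $n<n'$ in $\mathcal N$, (6) and (7) give $\deg_i(\phi^{n'}-\phi^n)\ge c'd^n$, with $c'>0$ fixed. Letting $n'\to\infty$ coefficientwise, we see that $\phi^n-\theta$ vanishes to order at least $c'd^n$ at the origin. So $\deg_i\eta_n\ge c'd^n$. Since $\deg\eta_n=O(d^n)$, the claim follows.

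### Step 3. A unit equation

The $K$-points of $\ker\eta_n$ form a $\Lambda_0$-module of bounded cardinality. So they are killed by a nonzero $u\in\Lambda_0$ independent of $n$. Fix a nonzero inseparable $v\in\Lambda_0$.

For $j$ large in terms of $n$, the endomorphism $uv^j$ kills the group scheme $\ker\eta_n$. Hence $uv^j=\eta'\eta_n$ for an endomorphism $\eta'$. This $\eta'$ commutes with $\Lambda$, so it is integral over $\Lambda_0$. Thus all the $\eta_n$ are $S$-units of $F$, for one finite set of places $S$. After enlarging $S$, both
$$\xi_n=a\phi^n/b\qquad\text{and}\qquad\xi_n-1=\eta_n/b$$
are $S$-units. The $\xi_n$ are distinct.

In a number field there are only finitely many $\xi$ such that $\xi$ and $\xi-1$ are $S$-units [BG, Chapter 5]. **This excludes case (i).**

In case (ii), for large $n$ write $\xi_n=\zeta_n^{p^{j_n}}$ with $\zeta_n\in F\setminus F^p$. The function $\zeta_n$ is separable, and its fibres over $0,1,\infty$ lie in $S$. Riemann–Hurwitz therefore bounds its degree. There are finitely many $S$-units of bounded degree, so we may assume that $\zeta_n$ is independent of $n$ and that $j_n$ increases.

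For $n<n'$ we then have $\xi_{n'}=\xi_n^Q$, with $Q=p^{j_{n'}-j_n}>1$. Hence
$$\theta^{Q-1}=\phi^{nQ-n'},\qquad\xi_n^{Q-1}=\phi^{n'-n}. \tag{8}$$
Here $nQ-n'\ge0$, because $\phi$ is not invertible in $\Lambda$. So $\theta$ divides a power of $\phi$ in $\Lambda$, and $\xi_n\in\Lambda$ for large $n$.

The additive polynomials $y_n=\xi_n-1$ satisfy $y_n\theta=\eta_n$ and $y_{n'}=y_n^Q$. Their separable degrees are bounded, and $Q\to\infty$ with $n'$. So $\deg_sy_n=1$, that is, $y_n$ is a monomial. Scale the coordinate so that one $y_n$ of degree greater than $1$ is monic. All later ones are its iterates, say $y_n(z)=z^{q_n}$. We obtain
$$\phi^n(z)=\theta(z)+\theta(z)^{q_n}. \tag{9}$$
Since $\phi$ and $\theta$ commute with the $k$-th roots of unity, $k$ divides $q_n-1$.

### Step 4. Conclusion

Write $\gamma=\theta+\kappa$. By (9), $\kappa=\lim w^{q_n}$, where $w=\theta(z_*)$. Convergence forces $|w|\le1$, and forces the residue class of $w$ to be algebraic over $\mathbb F_p$. So $|w-w_0|<1$ for some $w_0\in\overline{\mathbb F}_p$. The sequence $w_0^{q_n}$ takes finitely many values and tends to $\kappa$. Hence $\kappa\in\overline{\mathbb F}_p$.

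If $k>1$, the invariance of $(\theta+\kappa)^k=g(z^k)$ under $k$-th roots of unity forces $\kappa=0$. Raising (9) to the $k$-th power gives (1). The second identity in (8) shows that an iterate of $f$ is an iterate of $P_{q_n,k}$.

Conversely, assume (1), so that $q=d^n/\deg g$.

- If $\kappa=0$, note that $P_{q,k}(z)-z$ vanishes at $0$ to order at least $q/k$. So $[f^n=g]$ has mass at least $q/k$ at each zero of $g$.
- If $k=1$, then $f^n-g=(g-\kappa-\kappa^{1/q})^q$, and $\kappa^{1/q}$ takes finitely many values.

In either case, along a subsequence, $d^{-n}[f^n=g]$ has mass bounded below at one point of $\mathbb P^1(K)$. By (A), (E) fails.

It remains to deduce (a) and (b). The $p^j$-th iterate of $P_{q,k}$ is $P_{q^{p^j},k}$. Also, $P_{q,1}(z-\kappa)$ is conjugate to $P_{q,1}$ by a translation. These two facts give (a).

One direction of (b) was proved above. For the other, suppose $f^r=P_{q,k}^{\,s}$. Choose $e\ge0$ such that $s$ divides $p^j+e$ for infinitely many $j$. Then $g=P_{q,k}^{\,e}$ satisfies (1) with $n=r(p^j+e)/s$. ∎

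## 6. Global inverse branches and proof of Theorem 2

From now on the characteristic is arbitrary.

**Lemma 6.1.** *There are continuous maps $s_1,\dots,s_d:\mathsf P\to\mathsf P$ such that $f^*\delta_y=\sum_i\delta_{s_i(y)}$ for all $y$.*

*Proof.* The map $y\mapsto f^*\delta_y$ is weakly continuous [FR1, §2.2]. So
$$Y=\Bigl\{(y,x_1,\dots,x_d):f^*\delta_y=\sum_i\delta_{x_i}\Bigr\}$$
is compact Hausdorff, and its quotient by the symmetric group is $\mathsf P$. Paths lift through the orbit map of a finite group acting on a Hausdorff space [Bre, II.6.2].

By Zorn's lemma, take a maximal lift to $Y$ that is defined on a convex set containing $o$ and is continuous on segments. A lift on $[o,c)$ extends to $c$, since its cluster set at $c$ is a connected subset of a finite fibre. A lift on $[o,c]$ extends along any longer segment by path lifting. So the maximal lift is defined on all of $\mathsf P$. Its coordinates $s_i$ are sections of $f$ that map segments homeomorphically onto segments.

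The image $s_i(\mathsf P)$ is convex. If $x$ is in its closure, then $[s_i(o),x)\subset s_i(\mathsf P)$. So $f$ maps $[s_i(o),x]$ homeomorphically onto $[o,f(x)]$, and continuity on this segment gives $s_i(f(x))=x$. Thus $s_i(\mathsf P)$ is compact, and $s_i=(f|_{s_i(\mathsf P)})^{-1}$ is continuous. ∎

For a word $w=w_1\cdots w_n$, put $s_w=s_{w_1}\circ\cdots\circ s_{w_n}$. Then
$$(f^n)^*\delta_y=\sum_{|w|=n}\delta_{s_w(y)},\qquad\deg_{f^n}(x)=\#\{w:|w|=n,\ x\in s_w(\mathsf P)\}. \tag{10}$$
Let $\nu$ be the uniform Bernoulli measure on $\{1,\dots,d\}^{\mathbb N}$, and write $w|n$ for the prefix of length $n$. Since $J$ is compact and metrizable, we can fix countably many open discs that separate its points.

**Lemma 6.2.** *For $\nu$-almost every $w$, the nested compact sets $s_{w|n}(J)$ intersect in a single point $\chi(w)$.*

*Proof.* We may assume (2). Suppose that, for a set of $w$ of positive outer measure, the intersection meets both one of the chosen discs and its complement. Let $b$ be the boundary point of this disc, and let $\widehat J$ be the convex hull of $J$.

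For these $w$ we have $b\in s_{w|n}(\widehat J)$ for all $n$. So $f^n(b)\in\widehat J$ for all $n$. By (10), $d^{-n}\deg_{f^n}(b)$ is bounded below. Hence some iterate $b'$ of $b$ satisfies $\deg_{f^n}(b')=d^n$ for all $n$. By (2), $b'\notin J$.

Let $B_1,\dots,B_l$ be the finitely many components of $\mathsf P\setminus\{b'\}$ that meet $J$. Each $f^n(B_i)$ is connected and omits $f^n(b')$, whose only preimage is $b'$. By (A), each contains $o$ for large $n$. Their union is then connected and contains $J$, so it contains $\widehat J$. This contradicts $f^n(b')\in\widehat J$. ∎

*Proof of Theorem 2(a).* For $y\in J$ we have $\chi(w)=\lim s_{w|n}(y)$ almost surely. So $\chi$ is measurable and intertwines the shift with $f$. By (10) and (A), $\chi_*\nu=\rho$. The natural extension of $(f,\rho)$ is thus a factor of the two-sided Bernoulli shift, and it is Bernoulli by Ornstein's theorem [Or]. ∎

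*Proof of Theorem 2(b).* Call a set a *half-tree* if it and its complement are convex. Any $l$ half-trees cut $\mathsf P$ into at most $l+1$ atoms. Indeed, the atoms are convex, and a new half-tree cannot split two disjoint convex sets. If it did, it would split two disjoint segments, and both it and its complement would contain the bridge between them.

Let $\mathcal Q$ be the partition generated by $l$ of the chosen discs, and put $\mathcal Q^n=\bigvee_{j<n}f^{-j}\mathcal Q$. Such partitions generate the Borel sets of $J$, so they compute $h_\mu(f)$. For $|w|=n$ and $j<n$, the map $f^js_w$ is an embedding, so it pulls discs back to half-trees. Therefore
$$s_w(\mathsf P)\text{ meets at most }nl+1\text{ atoms of }\mathcal Q^n. \tag{11}$$

Choose $x$ at random with law $\mu$. Given $x$, choose letters $w_j$ independently, with $w_j$ uniform among the $\deg_f(f^{j-1}x)$ indices $i$ such that $f^{j-1}x\in s_i(\mathsf P)$. The law $\nu_\mu$ of $w$ is shift invariant, and $x\in s_{w|n}(J)$ for all $n$.

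Write $H$ for Shannon entropy. By construction and by (11),
$$H(w|n\mid\mathcal Q^n)\ge H(w|n\mid x)=n\int\log\deg_f\,d\mu,\qquad H(\mathcal Q^n\mid w|n)\le\log(nl+1).$$
Computing the joint entropy in two ways gives
$$H(\mathcal Q^n)+n\int\log\deg_f\,d\mu\le H(w|n)+\log(nl+1).$$
Hence
$$h_\mu(f)+\int\log\deg_f\,d\mu\le h(\nu_\mu)\le\log d.$$
If equality holds throughout, then $\nu_\mu=\nu$, the unique measure of maximal entropy of the shift. Then $x=\chi(w)$ almost surely, so $\mu=\rho$. For $\mu=\rho$, the reverse inequality is (D). ∎

## 7. Proof of Theorem 3

The case of potential good reduction is immediate, so we exclude it.

### Reduction to counting words

Let $|w|=n$. Slopes are positive integers, so $s_w$ is $1$-Lipschitz on $\mathbb H$, and its fixed set in $\mathbb H$ is convex. If $s_w$ fixes a repelling fixed point $x\in\mathbb P^1(K)$ of $f^n$, then near $x$ it translates the ray to $x$ towards $x$. Being $1$-Lipschitz, it then fixes no point of $\mathbb H$ and no other repelling point.

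Say that $w$ *selects* a repelling fixed point $x$ of $f^n$ if $s_w(x)=x$ and $s_w$ has no fixed point in $[o,x)$. By the above, each word selects at most one point $x_w$.

By (10), exactly $\deg_{f^n}(x)$ words fix $x$. If one of them does not select $x$, then $x\in\mathbb H$ and this word fixes a nondegenerate segment $[y,x]\subset[o,x]$. The slope of $f^n$ on this segment is $1$, so by (10) there is at most one such word. Call $x$ *defective* if there is one. Then
$$\sum_x\deg_{f^n}(x)\,\delta_x=\sum_{w\text{ selecting}}\delta_{x_w}+\sum_{x\text{ defective}}\delta_x. \tag{12}$$

Call $w$ *good* if it selects a non-defective point. A defective point has local degree at least $2$, so it is selected by some word, which is not good. Also $x_w\in s_w(J)$. By (12), Lemma 6.2 and $\chi_*\nu=\rho$, **it suffices to prove that the proportion of good words tends to $1$.**

We use [FR2, Théorème A]: if $\rho$ has no atom and charges a segment of $\mathbb H$, then $f$ is affine Bernoulli. In particular, there is then a closed segment $I\subset\mathbb H$ such that $f^{-1}(I)$ is a finite union of subsegments of $I$, on each of which $f$ has slope at least $2$. In this case, choose the coordinate so that $o\in I$. Every $s_w$ strictly contracts $I$, so every word is good.

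We may therefore assume that $\rho$ vanishes on every finite tree in $\mathbb H$.

### Pulling back discs

For an open disc $B$, let $B_w$ be the component of $f^{-n}(B)$ containing $s_w(B)$. The degree of $f^n:B_w\to B$ is the number of words $v$ of length $n$ with $B_v=B_w$. It equals $d^n\rho(B_w)/\rho(B)$ when $\rho(B)>0$.

**Claim 1.** *If $o\notin B$ and $B_w$ is a disc strictly contained in $B$, then $w$ is good.*

Root $\overline B$ at its boundary point $b$. The map $s_w$ sends $b$ to $\partial B_w\in B$, and it preserves the tree order. So $s_w^j(b)$ moves strictly monotonically to a fixed point $x$. Thus $f^n$ moves the points of $[b,x)$ near $x$ away from $x$.

If $x\in\mathbb P^1(K)$, its multiplier therefore has absolute value greater than $1$. If $x\in\mathbb H$, the slope of $f^n$ at $x$ towards $o$ is at least $2$. In both cases $x$ is repelling and not defective, so $w$ selects it.

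Now let $T$ be the image under $f$ of the convex hull of $f^{-1}(o)$. It is a finite tree in $\mathbb H$ containing $o$.

**Claim 2.** *If an open disc $B$ misses $T$, then every component of $f^{-1}(B)$ is a disc.*

Otherwise some component has two boundary points $s_i(b)$ and $s_j(b)$, where $b=\partial B$. The segments $s_i([b,o])$ and $s_j([b,o])$ avoid this component. So $[s_i(o),s_j(o)]$ crosses it, and $B$ meets $T$.

**Claim 3.** *With $m$ as in (2), there is $\delta>0$ with the following property. If $0<\rho(B)<\delta$, $|v|=j$, and $B_v,f(B_v),\dots,f^j(B_v)=B$ are all discs, then*
$$\deg(f^j:B_v\to B)\le d^j(1-d^{-m})^{\lfloor j/m\rfloor}.$$

The compact set $E=\{\deg_{f^m}=d^m\}$ misses $J$. Finitely many components of $\mathsf P\setminus E$ meet $J$; let $\delta>0$ be the least of their masses. A disc of positive mass with boundary in $E$ contains one of these components, so it has mass at least $\delta$.

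All the discs $f^i(B_v)$ have mass in $(0,\delta)$, so their boundary points lie outside $E$. If $f^m$ mapped one of them onto another with degree $d^m$, the boundary point of the first would lie in $E$. So each block of $m$ steps has degree at most $d^m-1$, which proves the claim.

### Most words are good

Fix $N\ge1$. Choose a finite tree $T_N\subset\mathbb H$ containing $T,f(T),\dots,f^N(T)$, all of whose complementary components have mass less than $\delta$. To obtain the last property, cover $\mathsf P$ by finitely many basic open sets of mass less than $\delta$ and include their boundary points in $T_N$. Let $\mathcal F$ be the family of components of $\mathsf P\setminus T_N$ that meet $J$. These are disjoint open discs of total mass $1$.

Call a word $w$ *bad* if $B_v$ meets $T$ for some $B\in\mathcal F$ and some suffix $v$ of $w$. Take such a suffix of minimal length $j$. Then $j>N$. By Claim 2, $B_v$ and its forward images up to $B$ are discs. A disc that meets $T$ contains an endpoint of $T$, since its complement is convex.

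For fixed $j$, each endpoint of $T$ lies in at most one of the sets $B_v$ with $B\in\mathcal F$ and $|v|=j$. If $T$ has $e$ endpoints, Claim 3 therefore bounds the proportion of bad words by
$$\varepsilon_N=e\sum_{j>N}(1-d^{-m})^{\lfloor j/m\rfloor}.$$

By Lemma 6.2, the proportion of words of length $n$ with $s_w(J)\subset B$ for some $B\in\mathcal F$ tends to $1$. Suppose that such a word is not bad, and that $n\ge m$. Then $B_w$ and $B$ are discs that intersect and both omit $o$, so they are nested. Claim 3 gives $\rho(B_w)<\rho(B)$, so $B_w\subsetneq B$. By Claim 1, $w$ is good.

The lower limit of the proportion of good words is thus at least $1-\varepsilon_N$. Letting $N\to\infty$ proves Theorem 3. ∎
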